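\documentclass[leqno,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\newcommand{\bU}{{\bf U}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bK}{{\bf K}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\SL}{{\rm SL}}

\begin{document}

\begin{center}{\bf A finiteness theorem for complete Kac--Moody groups\\ of rank two over a finite field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract} A complete (Mathieu--Rousseau) Kac--Moody group over ${\mathbb F}_q$, with a generalised Cartan matrix $A$ of size two and of non-finite type, acts on the $(q+1)$-regular tree through a simple locally compact group $H_A$. We prove that for every $q$ the groups $H_A$ fall into finitely many isomorphism classes. This answers a question of Caprace and Radu. More precisely, all but finitely many of the $H_A$ are determined by their action on balls of a radius depending only on $q$. If the off-diagonal entries of $A$ have large $p$-adic digit sums we determine $H_A$ explicitly. For $q=2$ it is then the group of all type preserving automorphisms of the trivalent tree.\\

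{\it AMS 2020} Mathematics subject classification: 20G44, 20E08, 22D05
\end{abstract}

\section{Introduction}

Let $k$ be a finite field with $q$ elements, of characteristic $p$. For integers $m,n\ge1$ with $mn\ge4$ consider the generalised Cartan matrix
$$A=\left(\begin{array}{cc}2&-m\\-n&2\end{array}\right).$$
Let $G_A$ be the simply connected complete Kac--Moody group over $k$ attached to $A$ by Mathieu \cite{mathieu} and Rousseau \cite{rousseau}. Its building is the $(q+1)$-regular tree $X$. The image $H_A$ of $G_A$ in $\Aut(X)$ is a closed subgroup, doubly transitive on the ends of $X$, and it is simple (see Marquis \cite{masimple}). For $m=n=2$ it is ${\rm PSL}_2(k((t)))$.

The tree $X$ does not depend on $A$. Caprace and Radu \cite{cara} showed that the isomorphism classes of the closed topologically simple subgroups of $\Aut(X)$ which are doubly transitive on ends form a compact space, and they suggested looking for new simple groups among the limits of the $H_A$. In this connection they raised the question whether the rank two groups over $k$ form infinitely many isomorphism classes (\cite{cara}, Introduction).

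The known results pointed towards a positive answer. The {\it minimal} Kac--Moody group over $k$ retains little information on $A$, but Marquis found isomorphic minimal groups whose completions $G_A$ are not isomorphic (\cite{masimple} Theorem E). He also proved (\cite{malie} Proposition H) that $H_A$ determines $A$ up to transposition among those matrices for which $p>\max(m,n)$ and for which the positive unipotent subgroup of $G_A$ acts faithfully on $X$. For fixed $k$, however, this concerns only finitely many $A$.

We show that the answer is negative, for every $k$. For a subgroup $H$ of $\Aut(X)$ and $r\ge1$ let $H^{(r)}$ be the group of all automorphisms which agree, on the ball of radius $r$ around any edge, with some element of $H$. Our first main result is the following (Theorem \ref{finite}):\\

{\bf Theorem:} {\it There is an $r$, depending only on $q$, such that $H_A=H_A^{(r)}$ for all but finitely many $A$. The groups $H_A$ fall into finitely many conjugacy classes in $\Aut(X)$, hence into finitely many isomorphism classes of topological groups.}\\

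In particular, no new groups arise as limits of the $H_A$. The proof also shows that almost all $H_A$ have an open subgroup which is a direct product of two infinite groups, in contrast with what has been conjectured for locally compact Kac--Moody groups (see the introduction of \cite{cmr}, and \cite{mamini} section 6). Our theorem is about the simple quotients $H_A$; we make no claim about isomorphisms between the groups $G_A$ themselves.

For a set of matrices of density one we can say what $H_A$ is. Let $s_p(m)$ denote the sum of the $p$-adic digits of $m$. Our second main result is (Theorem \ref{generic}):\\

{\bf Theorem:} {\it There is a constant $c$, depending only on $q$, with the following property. If $s_p(m),s_p(n)\ge c$, then the positive unipotent subgroup of $G_A$ acts on $X$ as the direct product of two infinitely iterated wreath products of $(k,+)$, and up to conjugacy $H_A$ depends only on the classes of $m$ and $n$ modulo $q-1$. If moreover $q=2$, then $H_A$ is the group of all type preserving automorphisms of $X$.}\\

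Thus the simple group which Tits \cite{tits} attached to the trivalent tree is a quotient of a complete Kac--Moody group over ${\mathbb F}_2$.

The main task is to construct many elements of $G_A$ which act trivially on a half tree; section 2 reduces the first theorem to this. We construct them by successive approximation, moving away from a fixed edge. At each vertex one has to prescribe the first terms of the expansions of a group element along the $q+1$ edges simultaneously. In high degrees this is a linear problem, which we solve in section 4, using divided power operators. For this we need the Lie algebra to be generated by its simple root vectors under these operators, and section 3 achieves this by a purely inseparable modification of the unipotent group. In low degrees there are obstructions, depending on the digits of $m$ and $n$. In section 5 we show that they lie in a quotient of bounded size. Section 6 combines the two results.

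\section{Local closures}

Let $X$ be the $(q+1)$-regular tree. We fix an edge $\sigma=\{v_1,v_2\}$. Removing $\sigma$ leaves two half trees $X_1\ni v_1$ and $X_2\ni v_2$. For $i\in\{1,2\}$ we write $i'=3-i$. For a subtree $Y$ let $B_r(Y)$ be the subtree of all vertices at distance $\le r$ from $Y$.

In this section $H$ is a closed, type preserving and edge transitive subgroup of $\Aut(X)$. For each edge $\tau\ne\sigma$ at $v_i$ we choose $g_{\tau}\in H$ with $g_{\tau}\sigma=\tau$ and call it a {\it letter of type $i$}. A {\it word} is a product of letters of alternating types. The map $w\mapsto w\sigma$ is a bijection between words and edges.\\

{\bf Definition:} For $r\ge1$ let $H^{(r)}$ be the group of all $g\in\Aut(X)$ such that for every edge $\tau$ the restriction of $g$ to $B_r(\tau)$ is the restriction of an element of $H$.\\

This is the closure operation of Banks, Elder and Willis \cite{bew}, with balls centred at edges as in \cite{gk}. A related use of it is made in \cite{cara} section 3.

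\begin{lem}\label{fewclosures} For fixed $r$ the groups $H^{(r)}$ fall into finitely many conjugacy classes in $\Aut(X)$.
\end{lem}

{\sc Proof:} Put $B=B_r(\sigma)$. Consider the permutation group induced on $B$ by the stabiliser $H_{\sigma}$, and the restrictions to $B$ of the words of length $\le2r+1$. There are finitely many possibilities for these data. Suppose that they agree for $H$ and $H'$. For a word $w$ in $H$ let $w'$ be the corresponding word in $H'$, and define $\phi\in\Aut(X)$ by $\phi(w\sigma)=w'\sigma$.

We claim that $\phi w=w'$ on $B$ for all $w$. Write $w=w_0w_1$, where $w_1$ consists of the last $r+1$ letters (or $w_1=w$ if $w$ is shorter). For an edge $\tau$ of $B$ we have $w_1\tau=w_2\sigma$ with $w_2$ of length $\le2r+1$. If $w_0$ is not empty, then $w_1$ and $w_2$ begin with letters of the same type, so that $w_0w_2$ is a word. Therefore
$$\phi(w\tau)=w_0'w_2'\sigma=w_0'w_2\sigma=w_0'w_1\tau=w'\tau.$$
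Now $g\in H^{(r)}$ if and only if for each word $w$ there are a word $w_3$ and $h\in H_{\sigma}$ with $gw=w_3h$ on $B$. Thus the claim gives $\phi H^{(r)}\phi^{-1}=H'^{(r)}$.\hfill$\Box$\\

{\bf Definition:} Let $H_i$ be the subgroup of $H_{\sigma}$ fixing $X_i$ pointwise. The {\it defect} of $H$ is the index of $H_1H_2=H_1\times H_2$ in $H_{\sigma}$.

\begin{lem}\label{defect} If the defect of $H$ is at most $C\in{\mathbb N}$, then $H=H^{(2C+1)}$.
\end{lem}

{\sc Proof:} Let $H_i^r$ be the normal subgroup of $H_{\sigma}$ fixing $X_i\cap B_r(\sigma)$ pointwise.

{\it Claim: If $H_2^rH_1=H_2^{r+1}H_1$, then $H_1^{r+1}H_2=H_1^{r+2}H_2$.}

Let $g\in H_1^{r+1}$. For each edge $\tau\ne\sigma$ at $v_1$ we have $g_{\tau}^{-1}gg_{\tau}\in H_2^r$, hence $g_{\tau}^{-1}gg_{\tau}\in H_2^{r+1}t_{\tau}$ for some $t_{\tau}\in H_1$. The element $g_{\tau}t_{\tau}g_{\tau}^{-1}$ is supported in $g_{\tau}X_2$, so it lies in $H_2$. Dividing $g$ by all these elements we obtain an element of $H_1^{r+2}$. This proves the claim.

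Each of the chains $(H_i^rH_{i'})_r$ has fewer than $C$ strict steps. So for some $r\le2C$ both are stationary at step $r$. By the claim and its symmetric version they remain so, and by compactness their value is $H_1H_2$. Thus, for $r=2C$, every element of $H$ fixing $B_r(\sigma)$ pointwise lies in $H_1H_2$.

The rest is the usual argument from \cite{bew}. Let $g\in H^{(r+1)}$. As $H$ is closed, it suffices to show that for each finite subtree $Y\supset\sigma$ some element of $H$ agrees with $g$ on $B_{r+1}(Y)$. Suppose this holds for $Y$; we may assume that $g$ is trivial on $B_{r+1}(Y)$. Let $\tau=\{u,u'\}$ with $u\in Y$, $u'\notin Y$, and let $h\in H$ agree with $g$ on $B_{r+1}(\tau)$. Then $h$ is trivial on $B_r(\tau)$. So $H$ contains the automorphism which equals $h$ on the side of $u'$ and is trivial on the side of $u$. It agrees with $g$ on $B_{r+1}(Y\cup\tau)$.\hfill$\Box$

\section{The unipotent group}

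Let $\alpha_1,\alpha_2$ be the simple roots, with $\alpha_2(\alpha_1^{\vee})=-m$ and $\alpha_1(\alpha_2^{\vee})=-n$. We write $(j,d)$ for the weight $j\alpha_1+d\alpha_2$. Its {\it height} is $j+d$, and we put
$$\deg_1(j,d)=d,\qquad\deg_2(j,d)=j.$$
All statements have a symmetric version, with the indices $1,2$ and the numbers $m,n$ interchanged. Let $\overline{k}$ be an algebraic closure of $k$.

We use the following facts from the construction of $G_A$; see \cite{rousseau} section 3 or \cite{mabook} chapter 8.

(KM1) The positive unipotent group $\fU$ is the reduced affine group scheme over ${\mathbb F}_p$ whose coordinate ring is the graded dual of ${\mathcal U}^+_{\mathbb Z}\otimes{\mathbb F}_p$. Here ${\mathcal U}^+_{\mathbb Z}$ is the ring generated by the divided powers $e_i^{(a)}$ of the Chevalley generators. With $x_i(c)=\sum_ac^ae_i^{(a)}$ we have $\fU=x_i({\mathbb G}_a)\ltimes\fU_i$, where $\fU_i$ is the kernel of the character $\chi_i:\fU\to{\mathbb G}_a$ of weight $\alpha_i$.

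(KM2) The action of $x_i$ on $\fU_i$ extends to an algebraic action of $\SL_2$ preserving $\deg_i$. The diagonal torus acts through $\alpha_i^{\vee}$, and the lower unipotent subgroup $x_{-i}$ centralises $x_{i'}$.

(KM3) The group $G_A$ acts on $X$, preserving types and transitively on edges. The stabiliser of $\sigma$ is the compact open subgroup $T\ltimes U$, where $U=\fU(k)$ and $T=\alpha_1^{\vee}(k^{\times})\alpha_2^{\vee}(k^{\times})$. The stabiliser of $v_i$ is generated by $T$, the $i$-th copy of $\SL_2(k)$ and the normal subgroup $\fU_i(k)$. The latter fixes the edges at $v_i$, and $\SL_2(k)$ permutes them like ${\mathbb P}^1(k)$.

Let $s_i$ be the matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the $i$-th copy of $\SL_2$. As letters $g_{\tau}$ of type $i$ we take the elements $g_{i,\xi}=x_i(\xi)s_i$ with $\xi\in k$. Put $u(y,c)=x_1(y)x_2(c)x_1(-y)$. It follows from (KM2) that
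\begin{gather}g\,u(y,c)\,g^{-1}=u\Big(\frac{ay+b}{a'y+b'},\,(a'y+b')^mc\Big)\quad\mbox{ for }g=\left(\begin{array}{cc}a&b\\a'&b'\end{array}\right)\label{moeb}\end{gather}
in the first copy of $\SL_2$, whenever $a'y+b'\ne0$.\\

{\bf Definition:} A {\it graded group} over a perfect field is an affine group scheme whose coordinate ring is a reduced, positively graded and connected Hopf algebra with finite dimensional components.\\

Such a group is a limit of smooth graded groups of finite type, so its coordinate ring is a polynomial ring in homogeneous {\it coordinates}. In a finite dimensional graded group, a reduced closed subgroup stable under the grading action of ${\mathbb G}_m$ is again a graded group, and so is the quotient by it if it is normal. Two consequences will be used.

(G1) Such a subgroup is smooth. So its ideal is generated by homogeneous elements with non-zero linear part, and their degrees are degrees of coordinates.

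(G2) Such a subgroup is connected. So by Lang's theorem a surjective graded homomorphism of finite dimensional graded groups over $k$ is surjective on $k$-points.

By a {\it product map} we mean a map $(c_1,\ldots,c_N)\mapsto x_{i_1}(c_1)\cdots x_{i_N}(c_N)$.

\begin{lem}\label{rootclosed} There is a graded group $\bU$ over ${\mathbb F}_p$, graded by the weights $(j,d)$, together with a graded homomorphism $\bU\to\fU$ which is bijective on points in perfect fields, such that:

(a) The $x_i$, the decompositions $\bU=x_i({\mathbb G}_a)\ltimes\bU_i$ and the $\SL_2$-actions of (KM2) lift to $\bU$.

(b) A function on $\bU$ is zero (resp. a $p$-th power) if its pull backs by all product maps are zero (resp. $p$-th powers).
\end{lem}

{\sc Proof:} Let ${\mathcal F}$ be the graded dual of the free product of two divided power algebras over ${\mathbb F}_p$. An element of ${\mathcal F}$ is a family of polynomials of bounded degree, one for each sequence $(i_1,\ldots,i_N)$, compatible with the rules $x_i(c)x_i(c')=x_i(c+c')$ and $x_i(0)=1$. By (KM1), pulling back by product maps embeds ${\mathcal O}(\fU)$ as a Hopf subalgebra into ${\mathcal F}$. Put
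$${\mathcal O}(\bU)=\{\varphi\in{\mathcal F}\,|\,\varphi^{p^a}\in{\mathcal O}(\fU)\mbox{ for some }a\ge0\}.$$
As the Frobenius is an injective Hopf algebra endomorphism of ${\mathcal F}$, this is a graded Hopf subalgebra. Everything is now clear except for the lifting of the $\SL_2$-actions.

Any product of elements $x_1(\cdot)$, $x_2(\cdot)$ can be rewritten as
$$u(y_1,c_1)\cdots u(y_N,c_N)\,x_1(y).$$
So ${\mathcal O}(\bU_1)$ consists of the $p^a$-th roots, for $a\ge0$, of the elements of the space ${\mathcal O}_a$ of those $\varphi\in{\mathcal O}(\fU_1)$ for which all $\varphi(u(y_1,c_1)\cdots u(y_N,c_N))$ are $p^a$-th powers. For $\varphi\in{\mathcal O}_a$ the regular function $\varphi(g\,u(y_1,c_1)\cdots u(y_N,c_N)\,g^{-1})$ on $\SL_2\times{\mathbb A}^{2N}$ is the $p^a$-th power of a rational function, by (\ref{moeb}), and hence of a regular function. Thus the coaction maps ${\mathcal O}_a$ to ${\mathcal O}(\SL_2)^{p^a}\otimes{\mathcal O}_a$. Taking $p^a$-th roots gives the coaction on ${\mathcal O}(\bU_1)$.\hfill$\Box$\\

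From now on we work with $\bU$ only; note that $\bU(k)=U$. Let $\fn=\bigoplus\fn_{j,d}$ be its graded Lie algebra, with scalars extended as needed. Define operators by
$$\Ad(x_i(c))=\sum_ac^aE_i^{(a)},\qquad\Ad(x_{-1}(c))=\sum_ac^aF^{(a)}.$$
The only weights of $\fn$ with $jd=0$ are $\alpha_1$ and $\alpha_2$, with root vectors $e_1$, $e_2$. For $d\ge1$ the element $s_1$ maps $\fn_{j,d}$ onto $\fn_{md-j,d}$; hence $j\le md$ if $\fn_{j,d}\ne0$.

\begin{lem}\label{span} $\fn$ is spanned by the elements $E_{i_1}^{(a_1)}\cdots E_{i_N}^{(a_N)}e_i$.
\end{lem}

{\sc Proof:} We may compute in the finite dimensional quotient of $\bU$ given by the coordinates of height below any given bound. Over $\overline{k}$ the span ${\mathfrak a}$ of the above elements is the span of all $\Ad(g)e_i$ with $g\in\bU(\overline{k})$, by Lemma \ref{rootclosed} (b). So it is an ideal. As $e_i^{[p]}=0$, it is stable under the $p$-map.

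Suppose that ${\mathfrak a}\ne\fn$. Choose a weight of minimal height in which they differ, and a non-zero linear form $\ell$ on $\fn$ of this weight which kills ${\mathfrak a}$. By minimality $\ell$ kills all brackets and all $p$-th powers. Let $\omega$ be the left invariant differential form extending $\ell$. It is closed. For the Cartier operator ${\mathcal C}$ and an invariant vector field $Z$ we have
$$({\mathcal C}\omega)(Z)^p=\omega(Z^p)-Z^{p-1}(\omega(Z))=0.$$
So by Cartier's theorem \cite{cartier} we have $\omega=d\varphi$ for some function $\varphi$. The partial derivatives of a product map are left translates of vectors $\Ad(g)e_i$. Hence all pull backs of $\varphi$ by product maps have differential zero, i.e. are $p$-th powers. By Lemma \ref{rootclosed} (b) the function $\varphi$ is a $p$-th power, and $\omega=0$: contradiction.\hfill$\Box$\\

If $\Psi$ is a set of non-zero weights closed under addition, the vanishing of all coordinates of weight outside $\Psi$ defines a subgroup $\bU_{\Psi}$, independent of the choice of coordinates. If $\Psi$ is stable under adding $\alpha_1$ and $\alpha_2$, then $\bU_{\Psi}$ is normal, and for two such sets we have $\bU_{\Psi\cup\Psi'}(k)=\bU_{\Psi}(k)\bU_{\Psi'}(k)$.\\

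{\bf Definition:} Let $\bU(h)$ be the subgroup belonging to the weights of height $>h$, and let $U(h)$ be its group of $k$-points. For real $t>0$ let $V_i^t$ be the group of $k$-points of the subgroup belonging to the weights with $\deg_i\ge t$. Put $V_i=V_i^1=\bU_i(k)$.\\

The $V_i^t$ are normal in the stabiliser of $v_i$ and tend to $1$ as $t\to\infty$. For an integer $d\ge1$ we have an $\SL_2(k)$-equivariant identification
$$V_i^d/V_i^{d+1}=M_i^d,$$
where $M_i^d$ is the part of $\fn\otimes k$ with $\deg_i=d$.\\

{\bf Definition:} For $z\in M_i^d$ let $\ord_{\sigma}(z)$ be the smallest value of $\deg_{i'}$ on a non-zero component of $z$. This component is the {\it leading term} of $z$. For $g\in\SL_2(k)$ put $\ord_{g\sigma}(z)=\ord_{\sigma}(g^{-1}z)$.\\

This defines the order of $z$ at each of the $q+1$ edges at $v_i$. For example, a non-zero element of $\fn_{j,d}\subset M_1^d$ has order $j$ at $\sigma$ and order $md-j$ at $s_1\sigma$.

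\section{Interpolation in high degrees}

\begin{lem}\label{nogap} Let $J\ge1$ be an integer, $j\le J$ and $d>5J$. Then
$$\fn_{j,d}=\sum_{J<a<9pJ}F^{(a)}\fn_{j+a,d}.$$
\end{lem}

{\sc Proof:} Let $P$ be the smallest power of $p$ with $P>6J+3$; then $P\le9pJ$. For $\mu\in{\mathbb Z}$ let $\langle\mu\rangle\in[0,P)$ be its residue modulo $P$. Let ${\mathfrak p}\supset\fn$ be the graded Lie algebra of $\SL_2\ltimes\bU_1$, and let $f_1\in{\mathfrak p}$ be the root vector of weight $(-1,0)$. Put
$$Y={\mathfrak p}\Big/\sum_{0\le a<P}\ \sum_{j'>2J}\ \sum_{d'}F^{(a)}\fn_{j',d'}.$$
It suffices to show that $Y$ vanishes in all weights $(j,d)$ with $d>4J+1$.

The $E_2^{(b)}$ act on $Y$, as they commute with the $F^{(a)}$. By the commutation rules in the distribution algebra of $\SL_2$, so do the $E_1^{(b)}$, and the $F^{(a)}$ with $a<P$. Thus $Y$ and ${\rm End}(Y)$ are modules for the kernel of the $P$-th power Frobenius of $\SL_2$. The weights $(j,d)$ of $Y$ satisfy $-1\le j\le2J$.

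Let $z\ne0$ be an element of weight $(j,d)$ of $Y$ or of ${\rm End}(Y)$, killed by the $F^{(a)}$ for $0<a<P$. Put $\mu=md-2j$. For $a,b<P$ we then have
\begin{gather}F^{(a)}E_1^{(b)}z=\binom{\mu+a-b}{a}E_1^{(b-a)}z\label{sl2}\end{gather}
(which is zero if $a>b$). Taking $a=b=\langle\mu\rangle$ we get, by Lucas' theorem,
\begin{gather}E_1^{(\langle\mu\rangle)}z\ne0.\label{reach}\end{gather}

{\it Step 1: If $d\ge1$ occurs as a value of $\deg_1$ on $Y$, then $\langle md\rangle\le4J$.}

Apply (\ref{reach}) to an element of weight $(j,d)$ with $j\ge0$ minimal. It gives $\langle md-2j\rangle\le2J-j$, hence $\langle md\rangle\le2J+j\le4J$.

{\it Step 2: Let $\delta$ be a power of $p$ such that $E_2^{(\delta)}$ is non-zero on the image of $\fn$ in $Y$. Then $\delta\le\langle m\delta\rangle\le2J+1$.}

The upper bound is (\ref{reach}) for $z=E_2^{(\delta)}\in{\rm End}(Y)$. For the lower bound it suffices to exclude $\langle m\delta\rangle=0$, since otherwise $\delta<P$ and $\delta$ divides $\langle m\delta\rangle$. So assume $\langle m\delta\rangle=0$. Suppose that $E_1^{(b)}z\ne0$ for some $b\ge1$, and take $b$ minimal; then $b\le2J+1$. By (\ref{sl2}) the element $E_1^{(b)}z$ is killed by the $F^{(a)}$ with $0<a<P$. Applying (\ref{reach}) to it gives $P-2b\le2J+1$, which contradicts $P>6J+3$. Hence $E_2^{(\delta)}$ commutes on $Y$ with all $E_1^{(b)}$, and of course with all $E_2^{(b)}$. It kills $e_2$ and $f_1$, and so also $e_1=\pm E_1^{(2)}f_1$. By Lemma \ref{span} it kills the image of $\fn$: contradiction.

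{\it Step 3:} Consider an element as in Lemma \ref{span}, of weight $(j,d)$ and non-zero in $Y$. We may assume that the operators $E_2$ in it have $p$-power exponents $\delta_1,\ldots,\delta_s$, listed in the order of application. Then $d=d'+\delta_1+\cdots+\delta_s$ with $d'\in\{0,1\}$. We claim that
$$\langle md'\rangle+\langle m\delta_1\rangle+\cdots+\langle m\delta_l\rangle\le4J\quad\mbox{ for }0\le l\le s.$$
For $l=0$ this is trivial or is Step 1. If it holds for $l-1$, then by Step 2 the $l$-th sum is at most $6J+1<P$. So it equals $\langle m(d'+\delta_1+\cdots+\delta_l)\rangle$, and Step 1 applies. Now the lower bound in Step 2 gives $d\le4J+1$.\hfill$\Box$\\

Put $\kappa=(10p)^q$.

\begin{pro}\label{interpol} Let $J\ge1$ be an integer, $d>5\kappa J$ and $0\ne z\in\fn_{j,d}\otimes k$.

(a) If $j\le J$, then $z$ is the leading term of an element of $M_1^d$ which has order $\ge md-2\kappa J$ at $s_1\sigma$, and order $>J$ at all edges at $v_1$ other than $\sigma$ and $s_1\sigma$.

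(b) If $md-j\le J$, then $z$ is the leading term of an element of $M_2^j$ which has order $\ge n(j-\kappa J)-d$ at $s_2\sigma$, and order $>nJ$ at all edges at $v_2$ other than $\sigma$ and $s_2\sigma$.
\end{pro}

{\sc Proof:} Let $t_1,\ldots,t_{q-1}$ be the elements of $k^{\times}$.

(a) Apply Lemma \ref{nogap} repeatedly, with $J$ replaced by $(10p)^{l-1}J$ in the $l$-th step. This writes $z$ as a sum of elements
\begin{gather}F^{(a_1)}\cdots F^{(a_{q-1})}z',\qquad z'\in\fn_{j+a,d}\otimes k,\qquad a=a_1+\cdots+a_{q-1},\label{string}\end{gather}
with $a_l>J+a_1+\cdots+a_{l-1}$ for all $l$ and $j+a\le\kappa J$. We may assume that $z$ is a single such element.

Let $D_l$ be the conjugate of $E_1^{(a_l)}$ by $x_{-1}(t_l)$. It raises the order at $\tau_l=x_{-1}(t_l)\sigma$ by at least $a_l$. In $\SL_2$ we have
$$x_{-1}(t)x_1(c)x_{-1}(-t)=x_{-1}\Big(\frac{-ct^2}{1-ct}\Big)\,\alpha_1^{\vee}(1-ct)\,x_1\Big(\frac{c}{1-ct}\Big).$$
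Expanding in $c$ shows that $D_l$ is the sum of $(-t_l^2)^{a_l}F^{(a_l)}$ and of operators which lower $\deg_2$ by less than $a_l$. By conjugation we see that $D_l$ lowers the order at any edge by at most $a_l$. Therefore $D_1\cdots D_{q-1}z'$ has a non-zero multiple of $z$ as leading term. Its order at $\tau_l$ is at least $a_l-a_1-\cdots-a_{l-1}>J$, and its order at $s_1\sigma$ is at least $md-(j+a)-a$. The $\tau_l$ are the edges at $v_1$ other than $\sigma$ and $s_1\sigma$.

(b) Apply (\ref{string}) to $s_1^{-1}z$. We may thus assume that $z=E_1^{(a_1)}\cdots E_1^{(a_{q-1})}z'$ with $z'\in\fn_{j-a,d}\otimes k$, all $a_l>J$, and $a=\sum a_l\le\kappa J$. Note that $j-a\ge1$, so $z'\in M_2^{j-a}$.

Let now $D_l$ be the conjugate of $E_1^{(a_l)}$ by $x_2(t_l)$. It is a coefficient of the adjoint action of a one parameter subgroup of $\bU_2$. As $\bU_2$ is stable under the second copy of $\SL_2$, the operator $D_l$ does not lower the order at any edge at $v_2$. It acts on leading terms like $E_1^{(a_l)}$. As $E_1^{(a_l)}$ raises the order at $s_2\sigma$ by $na_l$, the operator $D_l$ raises the order at $x_2(t_l)s_2\sigma$ by at least $na_l$. Finally, $z'$ has order $n(j-a)-d$ at $s_2\sigma$. So $D_1\cdots D_{q-1}z'$ is as required.\hfill$\Box$\\

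{\bf Definition:} Let $\lambda_1,\lambda_2,d_0$ be positive real numbers with $\lambda_1\lambda_2>1$. We say that $A$ satisfies ${\rm I}(\lambda_1,\lambda_2,d_0)$ if the following holds for $i=1,2$ and all integers $d\ge d_0$. Given $z_{\tau}\in M_i^d$ for each edge $\tau\ne\sigma$ at $v_i$, there is a $z\in M_i^d$ with
$$\ord_{\sigma}(z)\ge\lambda_id\qquad\mbox{ and }\qquad\ord_{\tau}(z-z_{\tau})>d/\lambda_{i'}\quad\mbox{ for all }\tau\ne\sigma.$$

\begin{pro}\label{propI} (a) There are $\lambda_1,\lambda_2,d_0$, depending only on $q$, such that ${\rm I}(\lambda_1,\lambda_2,d_0)$ holds whenever both $m$ and $n$ are large enough.

(b) For each $m$ there are $\lambda_1,\lambda_2,d_0$, depending only on $q$ and $m$, such that ${\rm I}(\lambda_1,\lambda_2,d_0)$ holds whenever $n$ is large enough.
\end{pro}

{\sc Proof:} By linearity we may assume that only one $z_{\tau}$ is non-zero. By double transitivity we may move the pair $(\tau,\sigma)$ to $(\sigma,s_i\sigma)$. Thus it suffices to show that each homogeneous element of $M_i^d$ of order $\le d/\lambda_{i'}$ at $\sigma$ is the leading term of an element which has order $\ge\lambda_id$ at $s_i\sigma$ and order $>d/\lambda_{i'}$ at the remaining $q-1$ edges.

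(a) Take $\lambda_1=\lambda_2=d_0=6\kappa$. Apply Proposition \ref{interpol} (a) and its symmetric version with $J=\lfloor d/6\kappa\rfloor$. This works as soon as $m,n\ge6\kappa+1$.

(b) Put $\varepsilon=1/20\kappa$ and
$$\lambda_1=m-\varepsilon,\qquad\lambda_2=2\kappa/\varepsilon,\qquad d_0=\max(\lambda_2,m/\varepsilon).$$
For $i=1$ apply Proposition \ref{interpol} (a) with $J=\lfloor d/\lambda_2\rfloor$. For $i=2$ we are given a non-zero element of weight $(j,d)$ with $j\ge d_0$ and $d\le j/\lambda_1$. Then $j/m\le d\le2j$ and $md-j\le\varepsilon d$. So Proposition \ref{interpol} (b) applies with $J=\lfloor\varepsilon d\rfloor$, and we have $\varepsilon j/2m\le J\le j/10\kappa$. For $n$ large, independently of $j$ and $d$, we get $nJ\ge j/\lambda_1$ and $n(j-\kappa J)-d\ge\lambda_2j$.\hfill$\Box$

\section{Interpolation in low degrees}

$\quad\quad${\bf Definition:} For $h\in{\mathbb N}$ let $K_i(h)$ be the group of all $g\in V_i$ with $g_{\tau}^{-1}gg_{\tau}\in U(h)$ for all edges $\tau\ne\sigma$ at $v_i$.\\

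This is a normal subgroup of $U$. We study it through an algebraic version. Let $\bW$ be the image of $\bU_1$ in $\bU/\bU(h)$. For a subset $S\subset\overline{k}$ with $q$ elements let $\bI^S$ be the image of
$$\bU_1\longrightarrow\bW\times\bW^S,\qquad g\mapsto\big(g,\,(g_{1,\xi}^{-1}\,g\,g_{1,\xi})_{\xi\in S}\big),$$
where $g_{1,\xi}=x_1(\xi)s_1$. Let $\bK^S$ be the group of all $w\in\bW$ with $(w,1)\in\bI^S$. All subgroups are taken with their reduced structure. The groups $\bI^S$ and $\bK^S$ are graded by $\deg_1$, and $\bK^S$ is normal in $\bW$.

\begin{lem}\label{jets} (a) If $m>2h$, then $\bK^S$ contains the $q$-th term of the lower central series of $\bW$.

(b) If $s_p(m)\ge p(h^2+1)+q$, then $\bK^S=\bW$.

(c) Let $m_0\ge0$ be an integer and let $P>hm_0+(q+1)h^2$ be a power of $p$. If $m\equiv m_0$ modulo $P$, then $\bK^S$ contains the subgroup of $\bW$ belonging to the weights with $j>m_0d$.
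\end{lem}

{\sc Proof:} (a) The kernel of $g\mapsto s_1^{-1}gs_1\in\bW$ is the subgroup of $\bU_1$ belonging to the weights with $md-j+d>h$. These include all weights of $\bW$, so this kernel maps onto $\bW$. Conjugating by $x_1(\xi)$ we see that for each $\xi\in S$ every $w\in\bW$ lifts to an element of $\bI^S$ with trivial $\xi$-component. An iterated commutator of $q$ such lifts, one for each $\xi$, lies in $\bW\times1$. (This is the familiar commutator argument for subdirect products.)

For (b) and (c) note that by (G1) the ideal of $\bI^S$ is generated by functions which are homogeneous for $\deg_1$, of degree $\le h$. A function on $\bW$ of degree $\delta\le h$ takes at $u(y,c)$ the value $c^{\delta}\rho(y)$, for a polynomial $\rho$ of degree $\le h^2$. Moreover, by (\ref{moeb}),
\begin{gather}g_{1,\xi}^{-1}\,u(y,c)\,g_{1,\xi}=u\Big(\frac{-1}{y-\xi},\,(y-\xi)^mc\Big).\label{atxi}\end{gather}

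(b) We show that $\bI^S=\bW\times\bW^S$. If not, take a non-zero homogeneous element of minimal degree $\delta\le h$ in the ideal of $\bI^S$. By minimality it is additive, hence a sum of additive functions on the $q+1$ factors. As the $u(y,c)$ generate a dense subgroup of $\bW$, we obtain a relation
$$\rho(y)+\sum_{\xi\in S}(y-\xi)^{\delta m}\rho_{\xi}\Big(\frac{-1}{y-\xi}\Big)=0$$
with polynomials $\rho,\rho_{\xi}$ of degree $\le h^2$, not all zero. By additivity in $c$, the number $\delta$ is a power of $p$. So $s_p(\delta m)=s_p(m)$. Let $P/p$ be the smallest power of $p$ which is $\ge h^2$ and occurs in the $p$-adic expansion of $\delta m$. Then $\delta m=a+Pb$ with $h^2\le a<P$ and $s_p(b)\ge q$. The relation becomes
$$\rho(y)+\sum_{\xi}(y^P-\xi^P)^b\,\widetilde{\rho}_{\xi}(y)=0$$
with polynomials $\rho,\widetilde{\rho}_{\xi}$ of degree $<P$, not all zero. Hence there is a non-trivial linear relation $c+\sum_{\xi}c_{\xi}(Y-\xi^P)^b=0$ in $\overline{k}[Y]$. It gives $\sum_{\xi}c_{\xi}(\xi^P)^r=0$ for all $r<b$ with $\binom{b}{r}\ne0$ in ${\mathbb F}_p$.

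Write $b$ as a sum of $s_p(b)$ powers of $p$, and let $P_1,\ldots,P_{q-1}$ be $q-1$ of the summands. Let $\xi_0,\ldots,\xi_{q-1}$ be any enumeration of $S$. By Lucas' theorem the polynomial $\prod_{l\ge1}(Y-\xi_l^P)^{P_l}$ involves only exponents $r$ as above. It follows that $c_{\xi_0}=0$. So the linear relation is trivial: contradiction.

(c) Write $m=m_0+Pb$ and consider the point
$$\pi(y,Y,c)=\Big(u(y,c),\,\Big(u\Big(\frac{-1}{y-\xi},\,(y-\xi)^{m_0}(Y-\xi^P)^bc\Big)\Big)_{\xi}\Big)$$
of $\bW\times\bW^S$. By (\ref{atxi}) it lies in $\bI^S$ if $Y=y^P$. Evaluate a homogeneous generator of the ideal of $\bI^S$ at $\pi(y,Y,c)$ and multiply by $\prod_{\xi}(y-\xi)^{h^2}$. We get a polynomial in $y,Y,c$, of degree $<P$ in $y$, which vanishes for $Y=y^P$. So it is zero. In particular $\pi(y,0,c)\in\bI^S$.

Let $\varphi$ be a function on $\bW/\bK^S$, homogeneous of positive degree for $\deg_1$. The group $\bI^S/(\bK^S\times1)$ maps bijectively onto a closed subgroup of $\bW^S$. So after replacing $\varphi$ by a $p^a$-th power, of degree $\delta$ say, it coincides on $\bI^S$ with a function $\psi$ on $\bW^S$ of degree $\delta$. Evaluate both at $\pi(ty_1,0,c_1)\cdots\pi(ty_N,0,c_N)$. The value of $\psi$ is a rational function of degree $\le m_0\delta$ in $t$. The component of $\varphi$ of weight $(j,\delta)$ contributes $t^j$ times its value at $u(y_1,c_1)\cdots u(y_N,c_N)$. By density, only weights with $j\le m_0\delta$ occur in $\varphi$. Hence $\varphi$ vanishes on the subgroup in question. These functions $\varphi$ define $\bK^S$.\hfill$\Box$\\

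For $S=k$ all these groups are defined over $k$, and (G2), applied to the surjection onto $\bI^k$, shows:
\begin{gather}\mbox{the image of }K_1(h)\mbox{ in }U/U(h)\mbox{ is }\bK^k(k).\label{lang}\end{gather}

\begin{pro}\label{low} Consider a sequence of matrices $A$ along which $n\to\infty$, and $m$ is constant or tends to $\infty$. There are a subsequence and a $D\in{\mathbb N}$ such that, for every $h$, almost all members of the subsequence satisfy
\begin{gather}U(D)\subset K_1(h)K_2(h)U(h).\label{lowcond}\end{gather}
\end{pro}

{\sc Proof:} A $p$-adic limit of natural numbers with bounded digit sum is a non-negative integer. So we may assume that either $s_p(n)\to\infty$ or $n$ converges $p$-adically to a non-negative integer, and likewise for $m$.

Fix $h$. Let $\bK_1$ be the intersection of the groups $\bK^S$ over all $S$. The group $x_1(\overline{k})$ and the grading torus ${\mathbb G}_m^2$ permute the $\bK^S$, and so does the Galois group. Hence $\bK_1$ is a normal subgroup of $\bU/\bU(h)$, defined over ${\mathbb F}_p$ and graded by the weights $(j,d)$. Define $\bK_2$ symmetrically. Let ${\bf Q}$ be the quotient of $\bU/\bU(h)$ by $\bK_1\bK_2$. Its Lie algebra ${\mathfrak q}$ is a graded quotient of $\fn$.

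By Lemma \ref{jets} (b), (c) there is an integer $c\ge1$, {\it independent of $h$}, such that for almost all members of the sequence the weights of ${\mathfrak q}$ satisfy
\begin{gather}j\le cd\ \mbox{ if }d\ge1,\qquad\qquad d\le cj\ \mbox{ if }j\ge1.\label{cone}\end{gather}
Let $C^1\supset C^2\supset\cdots$ be the lower central series of the image of $\bU_2$ in ${\bf Q}$. By Lemma \ref{jets} (a) we have $C^q=1$ once $n>2h$. The $E_2^{(a)}$ preserve each ${\rm Lie}(C^l)$. For $a\ge1$ the operator $E_1^{(a)}$ maps ${\mathfrak q}$ to ${\rm Lie}(C^1)$, and it maps ${\rm Lie}(C^l)$ to ${\rm Lie}(C^{l+1})$, because $x_1$ takes values in $\bU_2$ (\cite{borel} Proposition 3.17).

So an element as in Lemma \ref{span} which is non-zero in ${\mathfrak q}$ involves fewer than $q$ operators $E_1^{(a)}$ with $a\ge1$. By (\ref{cone}), each of them replaces the first entry $j$ of the weight by a number $\le c^2\max(j,1)$. Hence all weights of ${\mathfrak q}$ satisfy $j\le c^{2q}$ and $d\le c^{2q+1}$. Thus the coordinates of ${\bf Q}$ have height at most $D=2c^{2q+1}$, and $\bU(D)$ maps trivially to ${\bf Q}$. By (G2) we have $(\bK_1\bK_2)(k)=\bK_1(k)\bK_2(k)$. We conclude with (\ref{lang}).\hfill$\Box$

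\section{Elements supported on half trees}

Let $R_i$ be the subgroup of $U$ fixing $X_i$ pointwise. For $r\ge0$ let $R_i^r$ be the subgroup of $U$ fixing $X_i\cap B_r(\sigma)$ pointwise. These are closed normal subgroups of $U$, with $R_i^0=U$ and $R_i=\bigcap_rR_i^r$.

\begin{pro}\label{split} Given $\lambda_1,\lambda_2,d_0$ with $\lambda_1\lambda_2>1$ and $D\in{\mathbb N}$, there is an $h$ with the following property. If $A$ satisfies ${\rm I}(\lambda_1,\lambda_2,d_0)$ and (\ref{lowcond}), then
$$K_1(h)K_2(h)U(h)\subset R_1R_2.$$
\end{pro}

{\sc Proof:} As $\lambda_1\lambda_2>1$ we can choose integers $b_1,b_2$ with
$$b_i>\max(d_0,\,D,\,\lambda_{i'}D)\qquad\mbox{ and }\qquad\lambda_ib_i\ge b_{i'}.$$
Choose $h\ge(1+\lambda_i)b_i$ for $i=1,2$, and write $K_i=K_i(h)$. We prove by induction on $r$ that, for $i=1,2$,
\begin{gather}K_iU(h)\subset R_i^r\,V_{i'}^{\lambda_ib_i},\label{inda}\\
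V_i^d\subset R_i^r\,V_{i'}^{\lambda_id}\quad\mbox{ for all integers }d>D.\label{indb}\end{gather}
For $r=0$ there is nothing to prove. By symmetry it suffices to deduce the statements for $(r+1,i=1)$ from those for $(r,i=2)$. Let $\tau$ run through the edges $\ne\sigma$ at $v_1$, and put $S_{\tau}=V_1\cap g_{\tau}R_2^rg_{\tau}^{-1}$. These are closed subgroups with $\bigcap_{\tau}S_{\tau}\subset R_1^{r+1}$.

{\it Step 1: For $d\ge b_1$ the image of $S_{\tau}\cap V_1^d$ in $M_1^d$ contains all elements of order $>d/\lambda_2$ at $\tau$.}

Let $z\in\fn_{j,d}\otimes k$ with $j>d/\lambda_2$; then $j>D$. Lift $z$ to $g\in V_1^d\cap V_2^j$. By (\ref{indb}) we have $g\in R_2^rV_1^{\lambda_2j}\subset R_2^rV_1^{d+1}$. So $z$ lifts to $R_2^r\cap V_1^d$. Now conjugate by $g_{\tau}$.

{\it Step 2: For $d\ge b_1$ we have $\bigcap_{\tau}S_{\tau}V_1^d\subset R_1^{r+1}V_2^{\lambda_1d}$.}

Let $g$ belong to the left hand side, say $g\in S_{\tau}y_{\tau}$ with $y_{\tau}\in V_1^d$. Apply ${\rm I}(\lambda_1,\lambda_2,d_0)$ to the classes $z_{\tau}$ of the $y_{\tau}^{-1}$, and lift the resulting $z$ to $t_d\in V_1^d\cap V_2^{\lambda_1d}$. By Step 1 we have $gt_d\in\bigcap_{\tau}S_{\tau}V_1^{d+1}$. Repeating this we get a convergent product $t=t_dt_{d+1}\cdots\in V_2^{\lambda_1d}$ with $gt\in\bigcap_{\tau}S_{\tau}$.

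In particular (\ref{indb}) holds for $d\ge b_1$.

{\it Step 3: The group $N=R_1^{r+1}V_2^{\lambda_1b_1}$ contains $U(h)$, and it contains every $g\in V_1$ such that $g_{\tau}^{-1}gg_{\tau}\in K_2U(h)$ for all $\tau$.}

By the choice of $h$ we have $U(h)\subset V_1^{b_1}V_2^{\lambda_1b_1}$, and this lies in $N$ by Step 2. For $g$ as stated, (\ref{inda}) and $\lambda_2b_2\ge b_1$ give $g\in S_{\tau}V_1^{b_1}$ for all $\tau$. So Step 2 applies.

In particular $K_1U(h)\subset N$, which is (\ref{inda}).

{\it Step 4: We have $V_1^{D+1}\subset N$.}

Let $g\in V_1^{D+1}$. Then $g_{\tau}^{-1}gg_{\tau}\in V_1^{D+1}\subset U(D)$. By (\ref{lowcond}) there is a $k_{\tau}\in K_1$ with $g_{\tau}^{-1}gg_{\tau}\in K_2U(h)k_{\tau}$. Put $a_{\tau}=g_{\tau}k_{\tau}g_{\tau}^{-1}\in V_1$. By the definition of $K_1$, this element lies in $U(h)$ and in $g_{\tau'}U(h)g_{\tau'}^{-1}$ for all $\tau'\ne\tau,\sigma$. So by Step 3 both $g\prod_{\tau}a_{\tau}^{-1}$ and the $a_{\tau}$ lie in $N$. Hence $g\in N$.

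This gives (\ref{indb}) for $D<d<b_1$ and completes the induction.

By compactness, (\ref{inda}) and (\ref{indb}) also hold with $R_i$ in place of $R_i^r$. Applying (\ref{indb}) twice we get $V_i^t\subset R_1R_2V_i^{\lambda_1\lambda_2t}$ for all real $t\ge b_i$. As $\lambda_1\lambda_2>1$ and $R_1R_2$ is closed, it follows that $V_i^{b_i}\subset R_1R_2$. Now (\ref{inda}) finishes the proof.\hfill$\Box$

\begin{satz}\label{finite} (a) There is a $C\in{\mathbb N}$, depending only on $q$, such that for all but finitely many $A$ the defect of $H_A$ is at most $C$, and $H_A=H_A^{(2C+1)}$.

(b) The groups $H_A$ fall into finitely many conjugacy classes in $\Aut(X)$.
\end{satz}

{\sc Proof:} (a) By Lemma \ref{defect} we only need to bound the defect. If there is no such bound, there is a sequence of pairwise distinct matrices along which the defect (possibly infinite) tends to $\infty$. By symmetry we may assume that $n\to\infty$, and that $m$ is constant or tends to $\infty$.

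Proposition \ref{propI} provides $\lambda_1,\lambda_2,d_0$ such that ${\rm I}(\lambda_1,\lambda_2,d_0)$ holds for almost all members. Proposition \ref{low} provides a subsequence and a number $D$. Choose $h$ as in Proposition \ref{split}. Then (\ref{lowcond}) holds for almost all members of the subsequence, and for these $U(D)\subset R_1R_2$. The part of the algebra ${\mathcal F}$ of height $\le D$ has dimension $<2^{D+1}$. So $\bU$ has fewer than $2^{D+1}$ coordinates of height $\le D$, and the defect of $H_A$ is at most
$$|T|\cdot[U:U(D)]\le(q-1)^2q^{2^{D+1}}.$$
This is a contradiction.

(b) This follows from (a) and Lemma \ref{fewclosures}.\hfill$\Box$\\

{\bf Remark:} If $H=H_A$ has finite defect, then $H_1\times H_2$ is open in $H$. Both factors are infinite, because $H_{\sigma}$ is infinite and each factor contains a conjugate of the other.\\

We label the edge $g_{i,\xi_1}g_{i',\xi_2}g_{i,\xi_3}\cdots\sigma$ by $(i;\xi_1,\ldots,\xi_r)$, where $r$ is the length of the word. This identifies the trees of the various $G_A$ with each other.\\

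{\bf Definition:} Let $\Omega$ be the group of all automorphisms of $X$ of the form
$$(i;\xi_1,\ldots,\xi_r)\mapsto\big(i;\ \xi_1+f_{i,1},\ \xi_2+f_{i,2}(\xi_1),\ \ldots,\ \xi_r+f_{i,r}(\xi_1,\ldots,\xi_{r-1})\big)$$
with arbitrary maps $f_{i,l}:k^{l-1}\to k$.\\

This is a pro-$p$-group, the direct product of two infinitely iterated wreath products of $(k,+)$.

\begin{satz}\label{generic} There is a constant $c$, depending only on $q$, such that for all $A$ with $s_p(m),s_p(n)\ge c$ the following hold.

(a) The image of $U$ in $\Aut(X)$ is $\Omega$.

(b) Among these $A$, the group $H_A$ depends only on the classes of $m$ and $n$ modulo $q-1$.

(c) If $q=2$, then $H_A$ is the group of all type preserving automorphisms of $X$.
\end{satz}

{\sc Proof:} Take $\lambda_1,\lambda_2,d_0$ from Proposition \ref{propI} (a), take $D=1$, and take $h$ from Proposition \ref{split}. For $c$ large, ${\rm I}(\lambda_1,\lambda_2,d_0)$ holds, and Lemma \ref{jets} (b) together with (\ref{lang}) gives $V_i\subset K_i(h)U(h)$. As $U=V_1V_2$, Proposition \ref{split} shows that
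$$U=R_1R_2.$$

(a) For $u\in U$ we have $ug_{i,\xi}\in g_{i,\xi+\chi_i(u)}U$. So the image $\overline{U}$ of $U$ lies in $\Omega$. As $\chi_i$ is trivial on $R_i$, it maps $R_{i'}$ onto $k$. Let $u\in R_{i'}$, and let $w$ be a word which is empty or ends with a letter of type $i'$. Then $wuw^{-1}$ acts as an element of $\Omega$ which moves only labels extending that of $w\sigma$, and which adds $\chi_i(u)$ to the entry following $w$. Since $\Omega$ is a pro-$p$-group and $|T|$ is prime to $p$, this element lies in $\overline{U}$. Such elements generate a dense subgroup of $\Omega$, and $\overline{U}$ is closed.

(b) The group $H_A$ is generated by $\Omega$, $T$, $s_1$ and $s_2$. An element $\alpha_i^{\vee}(t)$ multiplies each entry of a label by a power of $t$ whose exponent is a fixed integral polynomial in $m$ and $n$. So its action depends only on $m$ and $n$ modulo $q-1$. Next, $s_1=g_{1,0}$ and $s_1g_{1,0}=\alpha_1^{\vee}(-1)$, while for $\xi\ne0$ there is an identity
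$$s_1g_{1,\xi}=g_{1,-1/\xi}\,\alpha_1^{\vee}(t)\,x_1(y)$$
in $\SL_2(k)$. In these formulae only the action of $x_1(y)$, which lies in $\Omega$, can depend on more than the classes of $m$ and $n$. So for two matrices with the same classes the two actions of $s_1$ differ by an element of $\Omega$. The same holds for $s_2$.

(c) For $q=2$ the group $\Omega$ consists of all automorphisms fixing $v_1$ and $v_2$, and $H_A$ is edge transitive.\hfill$\Box$

\end{document}
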